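\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\hH}{\widehat{\mathfrak H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
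\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Multiple Eisenstein Series in Every Depth and Level]{Double Shuffle Relations of Multiple Eisenstein Series\\ in Every Depth and at Every Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan and Zhao showed that the double Eisenstein series at level $N$ satisfy double shuffle relations with explicit correction terms. Kanno obtained relations in higher depth at level $N$ for factors all of whose entries are at least $2$. We prove double shuffle relations for all indices in every depth, with each summation variable running over an arbitrary translate of the lattice. This covers $\Gamma_1(N)$, $\Gamma(N)$ and non-torsion translates. The correction terms are explicit integer combinations of multiple Eisenstein series of the same weight and level. For the proof we write the series as limits of multiple divisor sums and establish a key relation among these sums. We also show that the corrections, which in depth two can be absorbed into the series that do not converge absolutely, cannot be so absorbed in depth three at any level.
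\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiple Eisenstein series are holomorphic functions on the upper half plane $\HH$ whose constant terms are multiple zeta values. A basic problem is to decide how much of the double shuffle structure of these numbers survives for the functions. In depth two it was solved by Gangl, Kaneko and Zagier \cite{GKZ} at level $1$, by Kaneko and Tasaka \cite{KT} at level $2$, and by Yuan and Zhao \cite{YZ} at every level $N$. The main theorem of \cite{YZ} has two forms. In one, a product of two Eisenstein series has a stuffle and a shuffle expansion with explicit corrections, the principal one being a derivative. In the other, the corrections are absorbed into the series that do not converge absolutely, so that the two expansions become exactly equal.

In higher depth, Bachmann and Tasaka \cite{BT} at level $1$ and Kanno \cite{Ka} at level $N$ proved the \emph{restricted} double shuffle relations, in which both factors have all entries at least $2$. More is known at level $1$. Bachmann and Burmester \cite{BB}, and in the analytic setting Bachmann, Kanno and Maesaka \cite{BKM}, obtained relations for all indices by adding a larger family of ``bi-multiple'' series. Hirose, Maesaka and Watanabe \cite{HMW} proved that for multiple $q$-zeta values the analogous larger family spans no more than the original one. In this paper we treat all indices, depths and levels together.

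For real $m,n$ write $m\tau+n\succ0$ if $m>0$, or if $m=0$ and $n>0$. Write $\lambda\succ\lambda'$ if $\lambda-\lambda'\succ0$. A \emph{color} is an element $\alpha=(c,a)$ of $(\R/\Z)^2$. An \emph{index} is a word $e_{k_1,\alpha_1}\cdots e_{k_r,\alpha_r}$ with entries $k_i\ge1$ and colors $\alpha_i$. Its depth is $r$ and its weight is $\sum k_i$. If all $k_i\ge2$ we put
\begin{equation}\label{eq:lattice}
G(e_{k_1,\alpha_1}\cdots e_{k_r,\alpha_r})
=\sum_{\substack{\lambda_1\succ\dots\succ\lambda_r\succ0\\ \lambda_i=m_i\tau+n_i,\ (m_i,n_i)\in\alpha_i}}
\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}} .
\end{equation}
Such sums always mean $\lim_{M\to\infty}\lim_{J\to\infty}$ of the sum over $|m_i|\le M$, $|n_i|\le J$. The convergence is absolute if moreover $k_1\ge3$. The series of \cite{YZ,Ka} are, up to a power of $N$, those with colors in $\{0\}\times\frac1N\Z/\Z$. Colors in $(\frac1N\Z/\Z)^2$ give the series attached to $\Gamma(N)$.

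Our main result is Theorem~\ref{thm:main}. It concerns an explicit extension of $G$ to all indices, and it gives for any two indices $u,v$
\begin{equation}\label{eq:intro}
G(u)G(v)=G(u*v)=G\big(u\sha v+\cD R(u,v)\big).
\end{equation}
Here $*$ and $\sha$ are the stuffle and shuffle products. The correction $\cD R(u,v)$ is an explicit \emph{integer} combination of indices of the same weight, whose colors lie in the group generated by those of $u$ and $v$. Thus no auxiliary series occur in \eqref{eq:intro}, and one formula serves all levels. We also obtain a formula comparing stuffle and shuffle regularizations, a duality at level $\Gamma(N)$, and stability under $2\pi i\,d/d\tau$ at every level. This extends the first form of the theorem of Yuan and Zhao. The second form does not extend: by Theorem~\ref{thm:nogo} it is false in depth three for every $N$. We do not claim that our relations are all the relations among these series.

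The paper is arranged as follows. Section~\ref{sec:words} defines the products and the map $\cD$, and Section~\ref{sec:fourier} defines $G$. In Section~\ref{sec:limit} we show that $G$ is a limit of multiple divisor sums evaluated at $-1/(\tau-K)$ as $K\to\infty$. This sequence of points was used by Bachmann and Kanno \cite{BK} at level $1$ for entries at least $2$. In our range the limit also involves powers of $\log K$ and iterated integrals. Section~\ref{sec:main} proves the main theorem, using a key relation which is established in Section~\ref{sec:key}. The last section contains the negative result.

\section{The space of indices}\label{sec:words}

Following Burmester \cite{Bu} we use one more letter $e_0$, of weight $1$. Let $\fH$ be the $\Z$-span of the indices, and $\hH$ that of the words
\begin{equation}\label{eq:word}
w=e_{k_1,\alpha_1}e_0^{d_1}\cdots e_{k_r,\alpha_r}e_0^{d_r}\qquad(r\ge0,\ k_i\ge1,\ d_i\ge0),
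\end{equation}
that is, of the words not beginning with $e_0$. We write $\alpha_i=(c_i,a_i)$ and $\alpha_{r+1}=0$. The coefficient of $w$ in a noncommutative series $X$ is denoted by $\langle X,w\rangle$.

A commutative associative product $\diamond$ on the span of an alphabet defines a quasi-shuffle product of words, with the empty word as unit, by
\[
\ell u\circ\ell'v=\ell(u\circ\ell'v)+\ell'(\ell u\circ v)+(\ell\diamond\ell')(u\circ v).
\]
The \emph{stuffle product} $*$ comes from $e_{k,\alpha}\diamond e_{l,\beta}=\delta_{\alpha,\beta}e_{k+l,\alpha}$ and $e_0\diamond\ell=0$. Next we rewrite \eqref{eq:word} as
\begin{equation}\label{eq:xy}
w=x^{k_1-1}y_{d_1+1,\alpha_1-\alpha_2}\cdots x^{k_r-1}y_{d_r+1,\alpha_r-\alpha_{r+1}} .
\end{equation}
This identifies $\hH$ with the span of the words in $x$ and the $y_{l,\beta}$ that do not end with $x$. In this alphabet $\diamond=0$ defines the \emph{shuffle product} $\sha$, which preserves $\fH$ and is the usual one for multiple zeta values at level $N$. The rules $y_{l,\beta}\diamond y_{l',\beta'}=y_{l+l',\beta+\beta'}$ and $x\diamond\ell=0$ define a product $\circledast$. We put
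\[
R(u,v)=u\circledast v-u\sha v .
\]

We now define the map that removes $e_0$. Fix a color $\alpha$ and a central variable $t$. The equations
\begin{equation}\label{eq:sigma}
\begin{gathered}
e_0'=e_0+\sum_{l\ge1}t^l\Delta_{l,\alpha},\qquad
e_{k,\alpha}'=e_{k,\alpha}+\sum_{l\ge k}t^{l-k+1}\Delta_{l,\alpha},\\
\text{where}\quad \Delta_{l,\alpha}=e_0e_{l,\alpha}'-e_{l,\alpha}e_0',
\end{gathered}
\end{equation}
determine $e_0'$ and the $e'_{k,\alpha}$ recursively as power series in $t$, whose coefficients are integer combinations of words. Let $\sigma_\alpha$ be the substitution $e_0\mapsto e_0'$, $e_{k,\alpha}\mapsto e'_{k,\alpha}$ that fixes all other letters. Define operators $\partial_{k,\alpha}$ on the span of all words by
\begin{equation}\label{eq:partial}
\Big(1+\sum_{k\ge1}t^ke_{k,\alpha}\Big)\,\sigma_\alpha(X)\,(1-\delta_{\alpha,0}\,te_0)^{-1}
=X+\sum_{k\ge1}t^k\partial_{k,\alpha}X .
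\end{equation}

\begin{defn}
For an index $v=e_{k_1,\alpha_1}\cdots e_{k_r,\alpha_r}$ let $\partial_v=\partial_{k_1,\alpha_1}\cdots\partial_{k_r,\alpha_r}$. For a word $w\in\hH$ put
\[
\cD w=\sum_{v\text{ an index}}\langle\partial_v1,w\rangle\,v .
\]
\end{defn}

\begin{lem}\label{lem:D}
Every index occurring in $\cD w$ has the weight of $w$, and each of its nonzero colors occurs in $w$. The resulting map $\cD\colon\hH\to\fH$ is the identity on $\fH$.
\end{lem}

\begin{proof}
If $t$ is given weight $-1$, then \eqref{eq:sigma} and \eqref{eq:partial} are homogeneous. So $\partial_{k,\alpha}$ raises the weight by $k$. For $\alpha\ne0$ let $I$ be the two-sided ideal generated by the letters of color $\alpha$. Every $\sigma_\beta$ preserves $I$, and $\sigma_\alpha$ is the identity modulo $I$. Hence $\partial_v1\in I$ if the color $\alpha$ occurs in $v$. Finally, modulo the two-sided ideal generated by $e_0$, the solution of \eqref{eq:sigma} is $e_0'=0$, $e'_{k,\alpha}=e_{k,\alpha}$. Thus $\partial_v1\equiv v$ modulo this ideal.
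\end{proof}

\begin{eg}\label{eg:D}
One finds $\cD(e_{1,\alpha}e_0)=e_{1,0}e_{1,\alpha}-e_{1,\alpha}e_{1,\alpha}+\delta_{\alpha,0}e_{2,0}$ and $\cD(e_{2,0}e_0)=e_{3,0}-e_{2,0}e_{1,0}$.
\end{eg}

\section{Fourier series expansion of the multiple Eisenstein series}\label{sec:fourier}

Fix a finite set $\cS$ of colors containing $0$, and a bound $W\ge1$ for the weight. Let $\cU$ be the free associative $\CC$-algebra on $e_0$ and the $e_{k,\alpha}$ with $\alpha\in\cS$, modulo the words of weight greater than $W$. Letters of other colors are set to zero. We give $\cU$ the $\ell^1$-norm of the coefficients. In an ordered product the running index \emph{decreases from left to right}. Implied constants and the unspecified exponent $\kappa$ may depend on $\cS$, on $W$, and on a compact set in which $\tau$ varies. Logarithms and powers use the principal branch.

Suppose that $X_l,X_l'\in\cU$ have no constant term, and that $\sum\|X_l\|$ and $\sum\|X_l'\|$ are at most $H$, where $H\ge1$. Expanding the products gives
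\begin{equation}\label{eq:perturb}
\begin{gathered}
\Big\|\prod(1+X_l)\Big\|\ll H^W,\\
\Big\|\prod(1+X_l)-\prod(1+X'_l)\Big\|\ll H^W\sum\|X_l-X'_l\|.
\end{gathered}
\end{equation}

Let $\cM$ be the discrete set of real $m\ge0$ whose class is the first coordinate of a color in $\cS$. For $m\in\cM$ and $n\in\R$ put
\[
b_m=\sum_{a\in\R/\Z}e_{1,(m,a)},\qquad A_m(z,n)=1+\sum_{k\ge1}\frac{e_{k,(m,n)}}{(z+n)^k}.
\]
We have $A_m(z,n)=1$ outside a discrete set of $n$. The first of the following series is a generating series of regularized multitangent functions, cf.\ \cite{Bo}.

\begin{lem}\label{lem:P}
For $z\in\HH$ the limits over integers $J\to\infty$
\begin{align*}
P_m(z)&=\lim\,(z+J)^{-b_m}\Big(\prod_{J\ge n>-J}A_m(z,n)\Big)(z-J)^{b_m},\\
P^+&=\lim\,J^{-b_0}\prod_{J\ge n>0}A_0(0,n)
\end{align*}
exist. The errors are $O(J^{-1}\log^\kappa J)$, uniformly for $|z|\le J/2$ with $\im z$ bounded away from $0$. Moreover $P_m(z)$ is a power series in $e^{2\pi iz}$ with constant term $1$.
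\end{lem}

\begin{proof}
The first expression is the product over the integers $J>l\ge-J$ of
\[
(z+l+1)^{-b_m}\Big(\prod_{l+1\ge n>l}A_m(z,n)\Big)(z+l)^{b_m}.
\]
This factor depends only on $z+l$, and its middle part is $1+b_m/(z+l)+O(|z+l|^{-2})$. So the factor equals $1+O(|z+l|^{-2}\log^\kappa(2+|z+l|))$. Hence the product over $l\in\Z$ converges with the stated error, is holomorphic and $1$-periodic, and tends to $1$ as $\im z\to\infty$. The same estimate applies to $P^+$.
\end{proof}

To join the rows of the lattice we use the Knizhnik--Zamolodchikov equation
\begin{equation}\label{eq:KZ}
V'(s)=-V(s)\Omega(s),\qquad \Omega(s)=e_0+\sum_{c\in\cM\cap[0,1)}\frac{b_c}{e^{s+2\pi ic}-1},
\end{equation}
on $\re s>0$. In the variable $e^{-s}$ it is Fuchsian with nilpotent residues. So it has a unique solution $V$ for which $e^{se_0}V(s)$ is a power series in $e^{-s}$ with constant term $1$. For the same reason there are constants $\Phi_m\in\cU^\times$ with
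\begin{equation}\label{eq:Phi}
V(s-2\pi im)=\Phi_m\,s^{-b_m}(1+O(s))\qquad(s\to0,\ \re s>0).
\end{equation}
Since $V(s-2\pi i)=e^{2\pi ie_0}V(s)$, we have $\Phi_{m+1}=e^{2\pi ie_0}\Phi_m$, and \eqref{eq:Phi} is uniform in $m\in\cM$.

\begin{defn}\label{defn:G}
Let $T$ be a variable. Put
\[
\Theta_0=\Phi_0e^{Tb_0}P^+,\qquad
\Theta_m=\Phi_me^{Tb_m}P_m(m\tau)e^{-Tb_m}\Phi_m^{-1}\quad(m>0).
\]
For $w\in\hH$ define $G(w)=G(w;\tau,T)=\big\langle\prod_{m\in\cM}\Theta_m,\,w\big\rangle$.
\end{defn}

The coefficients of $\Theta_m-1$ are $O(m^\kappa e^{-2\pi m\im\tau})$. So $G(w)$ is a polynomial in $T$ with coefficients holomorphic in $\tau$. It does not depend on $\cS$ and $W$, because the construction commutes with setting letters to zero and with truncation. For $N$-torsion colors it is a power series in $q^{1/N}$, where $q=e^{2\pi i\tau}$. The reader may take $T=0$ in the final results.

\begin{prop}\label{prop:lattice}
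Let $w$ be as in \eqref{eq:word}.
\begin{enumerate}
\item[(i)] If all $k_i\ge2$, then, with $m_{r+1}=0$ and the range of summation of \eqref{eq:lattice},
\[
G(w)=\sum_{\lambda_1\succ\dots\succ\lambda_r\succ0}\ \prod_{l=1}^r\frac{(-2\pi i(m_l-m_{l+1}))^{d_l}}{d_l!\,\lambda_l^{k_l}} .
\]
In particular Definition~\ref{defn:G} extends \eqref{eq:lattice}.
\item[(ii)] Let $w$ be an index with all $c_i=0$. Then
\[
G(w)=\big\langle e^{Tb_0}\cdots P_0(2\tau)P_0(\tau)P^+,\,w\big\rangle .
\]
This is a power series in $q$ whose constant term is the stuffle regularized value of $\sum_{n_1>\dots>n_r>0,\ n_i\in a_i}\prod n_i^{-k_i}$.
\item[(iii)] If $k_1\ge2$ in \textup{(ii)}, then the sum in \eqref{eq:lattice} converges. It equals $G(w')$, where $w'$ arises from $w$ on replacing each $e_{1,\alpha}$ by $e_{1,\alpha}+\frac12e_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Set all $e_{1,\alpha}$ to zero. Then $V=e^{-se_0}$ and $\Phi_m=e^{2\pi ime_0}$. Also $P_m(m\tau)$ and $P^+$ become the absolutely convergent products over the row $m$ and over the positive half of the row $0$. Now expand $\prod_{m\le M}\Theta_m$.

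(ii) Take $\cS\subset\{0\}\times\R/\Z$ and set $e_0=0$. Then $V=(1-e^{-s})^{-b_0}$ and $\Phi_m=1$, which gives the formula. By Lemma~\ref{lem:P}, $\langle e^{Tb_0}P^+,w\rangle$ is the polynomial in $T=\log J$ that approximates the sum truncated at $n_1\le J$.

(iii) Substitute instead $e_0=b_0/2$. Then $V=e^{-sb_0/2}(1-e^{-s})^{-b_0}$ and $\Phi_m=e^{\pi imb_0}$. So $\prod_{m\le M}\Theta_m$ becomes $e^{(T+\pi iM)b_0}X_M$, where
\[
X_M=P_0(M\tau)e^{-\pi ib_0}\cdots P_0(\tau)e^{-\pi ib_0}P^+ .
\]
By Lemma~\ref{lem:P}, the generating series of the truncated lattice sums is $J^{b_0}X_M+o(1)$ as $J\to\infty$. The factors to the left of $X_M$ do not affect the coefficient of $w$, since $k_1\ge2$.
\end{proof}

\section{Multiple Eisenstein series as limits of multiple divisor sums}\label{sec:limit}

Let $K$ be a large positive integer and put
\[
h=\frac{2\pi i}{\tau-K},\qquad f_c(j)=\frac{h}{e^{hj+2\pi ic}-1}.
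\]
Then $|h|\asymp K^{-1}$ and $\re h\asymp K^{-2}$. The \emph{residue} of $\alpha=(c,a)$ is the class $\bar\alpha=a+Kc\in\R/\Z$, regarded as a subset of $\R$. It is additive in $\alpha$, and $\alpha$ is determined by $c$ and $\bar\alpha$. For real $j>0$ let
\[
F_{e_{k,\alpha}}(j)=\mathbf 1_{j\in\bar\alpha}\,f_c(j)^k,\qquad F_{e_0}(j)=\mathbf 1_{j\in\Z}\,h .
\]
For a word $\ell_1\cdots\ell_n\in\hH$ we define the \emph{multiple divisor sum}
\[
Z(\ell_1\cdots\ell_n)=\sum_{j_1>\dots>j_n>0}F_{\ell_1}(j_1)\cdots F_{\ell_n}(j_n).
\]
It converges absolutely because $\ell_1\neq e_0$.

\begin{thm}\label{thm:limit}
For every $w\in\hH$ we have, locally uniformly in $\tau$,
\[
Z(w)=G(w;\tau,-\log h)+O(K^{-1/4}).
\]
\end{thm}

Let $\delta$ be the least distance between two points of $\cM$. Put
\[
\eta=\frac1{10W+5},\quad M=\lfloor K^\eta\rfloor,\quad J=\lfloor\sqrt K\rfloor,\quad j^*=(M+\delta/2)K .
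\]
The link with the lattice is the identity
\begin{equation}\label{eq:hj}
h\,(mK+n)=h\,(m\tau+n)-2\pi im .
\end{equation}
We first treat the range $j>j^*$.

\begin{lem}\label{lem:tail}
For $w\in\hH$ of weight at most $W$, the part of $Z(w)$ in which all $j_i>j^*$ equals $\langle V(hj^*),w\rangle+O(K^{-1})$.
\end{lem}

\begin{proof}
Call $\psi(s)=\sum_{\nu\ge1}\psi_\nu e^{-\nu s}$ \emph{moderate} if $\psi_\nu\ll(K\nu)^\kappa$. For $0<\theta\le1$ put $\Sigma_\theta\psi(s)=h\sum_{l\ge0}\psi(s+h(\theta+l))$. This operator multiplies $\psi_\nu$ by $he^{-\theta h\nu}/(1-e^{-h\nu})=O(K)$, so it preserves moderate series. For fixed $B$ and all $\nu\ge1$ we have
\[
\frac{he^{-\theta h\nu}}{1-e^{-h\nu}}=\frac1\nu+h\sum_{l=0}^{B-1}\gamma_l(\theta)(-h\nu)^l+O(K|h\nu|^B),
\]
with polynomials $\gamma_l$. This is Taylor's formula if $|h\nu|\le1$, and otherwise each term is $O(K|h\nu|^B)$. If $\re s\gg K^{\eta-1}$, the remainders contribute $O(K^{2\kappa+2-\eta B}e^{-\re s})$ to $\Sigma_\theta\psi(s)$. Take $B$ large, and bound the terms $h^{l+1}\psi^{(l)}(s)$ by Cauchy's estimate. For moderate $\psi$ and such $s$ we obtain
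\begin{equation}\label{eq:EM}
\Sigma_\theta\psi(s)=\int_s^{s+\infty}\psi
+O\Big(K^{-1}\sup_{|s'-s|\le|h|}|\psi(s')|+K^{-1}e^{-\re s}\Big).
\end{equation}

Put $\omega_{e_0}=1$ and $\omega_{e_{k,\alpha}}(s)=h^{k-1}(e^{s+2\pi ic}-1)^{-k}$, so that $F_\ell(j)=h\omega_\ell(hj)$ on the support of $F_\ell$. Let $w=\ell_1\cdots\ell_n$. Summing over $j_1,j_2,\dots$ in turn shows that the sum in the lemma is $\varphi_n(hj^*)$, where
\[
\varphi_0=1,\qquad \varphi_p=\Sigma_{\theta_p}(\varphi_{p-1}\omega_{\ell_p})
\]
for suitable $\theta_p\in(0,1]$. All $\varphi_{p-1}\omega_{\ell_p}$ are moderate, since $\ell_1\ne e_0$. Let $V_p=\langle V,\ell_1\cdots\ell_p\rangle$. By \eqref{eq:KZ}, $V_p(s)=\int_s^{s+\infty}V_{p-1}\omega_{\ell_p}$ if $\ell_p$ has weight $1$, and $V_p=0$ otherwise.

Let $D_p$ be the set of points at distance at most $(W-p)|h|$ from the ray $hj^*+[0,\infty)$. On $D_0$ we have $\re s\gg K^{\eta-1}$, and by \eqref{eq:hj} the distance to the poles of $\Omega$ is $\gg1$. Hence $\omega_{e_{k,\alpha}}\ll K^{1-k}e^{-\re s}$ on $D_0$, and $V_p\ll e^{-\re s}$ there for $p\ge1$. Now \eqref{eq:EM} gives $\varphi_p=V_p+O(K^{-1}e^{-\re s})$ on $D_p$, by induction on $p$.
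\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Write $\cL$ for an unspecified power of $\log K$, let $T=-\log h$, and put
\[
U(j'',j')=\prod_{j''\ge j>j'}\Big(1+\sum_\ell F_\ell(j)\,\ell\Big).
\]
We cut $(0,j^*]$ into the \emph{windows} $(0,J]$ and $(mK-J,mK+J]$, where $m\in\cM\cap(0,M]$, and the remaining \emph{gaps}. There are $O(M)$ pieces.

(1) \emph{Windows.} Let $j=mK+n$ with $|n|\le J$, and $\lambda=m\tau+n$. Suppose $j\in\bar\alpha$. If $c\equiv m\pmod 1$, then $n\in a$, and $f_c(j)=\lambda^{-1}+O(K^{-1})$ by \eqref{eq:hj}. Otherwise $f_c(j)=O(K^{-1})$. Put $\lambda_\pm=m\tau\pm J$. For $m>0$, \eqref{eq:perturb} and Lemma~\ref{lem:P} give
\[
U(mK+J,mK-J)=\lambda_+^{b_m}P_m(m\tau)\lambda_-^{-b_m}+O(\cL/J).
\]
We have $\log(h\lambda_\pm)=\log h+\log\lambda_\pm$, because $-\pi/2<\arg h<0<\arg\lambda_\pm<\pi$. So \eqref{eq:Phi} and \eqref{eq:hj} give $V(h(mK\pm J))=\Phi_me^{Tb_m}\lambda_\pm^{-b_m}(1+O(J/K))$. Therefore
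\begin{multline*}
U(mK+J,mK-J)\\
=V(h(mK+J))^{-1}\,\Theta_m\,V(h(mK-J))+O(\cL/J).
\end{multline*}
In the same way $U(J,0)=V(hJ)^{-1}\Theta_0+O(\cL/J)$.

(2) \emph{Gaps.} Let $d(j)$ be the distance from $j$ to $K\cM$. In a gap $J\le d(j)\le K$. Since $M=o(J)$, \eqref{eq:hj} gives $f_c(j)\ll d(j)^{-1}$, and so $f_c'=-f_c(f_c+h)\ll d(j)^{-2}$. Each $F_\ell$ is supported at exactly one point of $(j,j+1]$. Hence both $U(j+1,j)$ and $V(h(j+1))^{-1}V(hj)$ equal $1+h\Omega(hj)+O(d(j)^{-2})$. On a leftover interval of length less than $1$, both expressions are $1+O(1/J)$. Over one gap, $\sum d(j)^{-1}\ll\log K$ and $\sum d(j)^{-2}\ll1/J$. By \eqref{eq:perturb}, each gap $(j',j'']$ therefore satisfies
\[
U(j'',j')=V(hj'')^{-1}V(hj')+O(\cL/J).
\]

(3) \emph{Conclusion.} Each piece has norm $O(\cL)$. By \eqref{eq:perturb} again, $U(j^*,0)=O(M^W\cL)$ and
\[
U(j^*,0)=V(hj^*)^{-1}\prod_{m\le M}\Theta_m+O(M^{W+1}\cL/J).
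\]
By Lemma~\ref{lem:tail},
\[
\sum_wZ(w)w\equiv\big(V(hj^*)+O(K^{-1})\big)U(j^*,0)
\]
modulo the right ideal $e_0\cU$. Moreover $V(hj^*)=O(M^W)$. Thus $Z(w)$ is the coefficient of $w$ in $\prod_{m\le M}\Theta_m$, up to $O(M^{2W+1}\cL/J)=O(K^{-1/4})$. The factors with $m>M$ change this coefficient by less than any power of $K^{-1}$.
\end{proof}

We shall need some freedom in the choice of the sums. Given colors $\alpha_1,\dots,\alpha_r$ and a polynomial $\Pi$ in $2r$ variables, put
\begin{equation}\label{eq:bracket}
[\Pi]=\sum_{\substack{j_1>\dots>j_r>0\\ j_l\in\bar\alpha_l}}\ \sum_{\nu_1,\dots,\nu_r\ge1}\Pi(\nu,\mu)\prod_{l=1}^re^{-\nu_l(hj_l+2\pi ic_l)},
\end{equation}
where $\mu_l=j_l-j_{l+1}$ and $j_{r+1}=0$. For $w$ as in \eqref{eq:word}, we call $h^{\wt w}[\Pi]$ a \emph{model} of $w$ if the coefficients of $\Pi$ are bounded as $K$ varies and the top homogeneous part of $\Pi$ is
\begin{equation}\label{eq:top}
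\prod_{l=1}^r\frac{\nu_l^{k_l-1}\mu_l^{d_l}}{(k_l-1)!\,d_l!}.
\end{equation}

\begin{cor}\label{cor:model}
Every model of $w$ equals $G(w;\tau,-\log h)+O(K^{-1/4})$.
\end{cor}

\begin{proof}
The number of integers strictly between $j_{l+1}$ and $j_l$ is $\mu_l+\epsilon_l$, where $\epsilon_l\in[-1,1]$ depends only on the residues. Hence $Z(w)$ is the model with $\Pi=\prod\binom{\nu_l-1}{k_l-1}\binom{\mu_l+\epsilon_l}{d_l}$. As the $k_l$ and $d_l$ vary, these polynomials form a basis which is triangular with respect to the monomials. So any model of $w$ is $Z(w)$ plus bounded multiples of finitely many terms $h^pZ(w')$ with $p\ge1$. These terms are $O(K^{-1}\log^\kappa K)$ by Theorem~\ref{thm:limit}.
\end{proof}

\section{Double shuffle relations of multiple Eisenstein series}\label{sec:main}

We write $\approx$ for equality up to a term that tends to $0$ as $K\to\infty$. Since $|\log h|\to\infty$, two polynomials in $T$ are equal as soon as their values at $T=-\log h$ are related by $\approx$. This is how relations pass from $Z$ to $G$.

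\begin{thm}\label{thm:main}
For all $u,v,w\in\hH$ we have
\begin{equation}\label{eq:main}
G(u)G(v)=G(u*v)=G(u\circledast v),\qquad G(w)=G(\cD w).
\end{equation}
Consequently, let $C$ be any subgroup of $(\R/\Z)^2$, and let $u,v$ be any indices with colors in $C$. Then
\[
G(u)G(v)=G(u*v)=G\big(u\sha v+\cD R(u,v)\big),
\]
and $\cD R(u,v)$ is an integer combination of indices of weight $\wt u+\wt v$ with colors in $C$.
\end{thm}

\begin{proof}
Nested sums multiply by the quasi-shuffle product attached to the pointwise product of their summands. For $c\ne c'$ put $\xi=e^{-2\pi ic}$ and $\xi'=e^{-2\pi ic'}$. Partial fractions give
\begin{equation}\label{eq:ff}
f_cf_{c'}=h\,\frac{\xi'f_c-\xi f_{c'}}{\xi-\xi'} .
\end{equation}
It follows that $F_\ell F_{\ell'}-F_{\ell\diamond\ell'}$ is a combination, with bounded coefficients, of terms $h^pF_{\ell''}$ with $p\ge1$. Here $\ell''=e_0$ occurs only if $\ell=\ell'=e_0$. By Theorem~\ref{thm:limit} we get $Z(u)Z(v)\approx Z(u*v)$, and hence $G(u)G(v)=G(u*v)$.

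For the second product we use the alphabet of \eqref{eq:xy}. For integers $p\ge1$ and $\beta=(c,a)$ put
\[
\check F_x(p)=h,\qquad
\check F_{y_{l,\beta}}(p)=h^l\sum_{\mu\in\bar\beta,\ \mu>0}\frac{\mu^{l-1}}{(l-1)!}\,e^{-p(h\mu+2\pi ic)} .
\]
Let $\check Z(w)$ be the nested sum of these functions over positive integers that strictly \emph{increase} along the word \eqref{eq:xy}. With $p_l=\nu_1+\dots+\nu_l$ we have
\[
\sum_l\nu_l(hj_l+2\pi ic_l)=\sum_lp_l\big(h\mu_l+2\pi i(c_l-c_{l+1})\big).
\]
So $\check Z(w)$ is the model of $w$ with $\Pi=\prod\binom{\nu_l-1}{k_l-1}\mu_l^{d_l}/d_l!$.

Let $\theta,\theta'\in(0,1]$ represent $\bar\beta,\bar\beta'$. The positive elements of $\bar\beta+\bar\beta'$ have the form $\mu=\theta+\theta'+n$ with an integer $n\ge-1$. For all $n\ge-1$ the convolution
\[
\sum_{n'=0}^n\frac{(\theta+n')^{l-1}(\theta'+n-n')^{l'-1}}{(l-1)!\,(l'-1)!}
\]
is given by a single polynomial in $\mu$. It has bounded coefficients and leading term $\mu^{l+l'-1}/(l+l'-1)!$. Hence $\check F_\ell\check F_{\ell'}-\check F_{\ell\diamond\ell'}$ is again a bounded combination of terms $h^p\check F_{\ell''}$ with $p\ge1$, and $\ell''=x$ occurs only if $\ell=\ell'=x$. By Corollary~\ref{cor:model} we get $\check Z(u)\check Z(v)\approx\check Z(u\circledast v)$, and hence $G(u)G(v)=G(u\circledast v)$.

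In Theorem~\ref{thm:key} below we shall find a model of $w$ which is $\approx Z(\cD w)$. This gives $G(w)=G(\cD w)$. The last assertion follows from \eqref{eq:main} and Lemma~\ref{lem:D}.
\end{proof}

\begin{eg}
For $r,s\ge1$ and $k=r+s$, the theorem gives
\begin{align*}
G(e_{r,\alpha})G(e_{s,\beta})
&=G(e_{r,\alpha}e_{s,\beta})+G(e_{s,\beta}e_{r,\alpha})+\delta_{\alpha,\beta}G(e_{k,\alpha})\\
&=\sum_{l=1}^{k-1}\Big[\tbinom{l-1}{r-1}G(e_{l,\alpha+\beta}e_{k-l,\beta})+\tbinom{l-1}{s-1}G(e_{l,\alpha+\beta}e_{k-l,\alpha})\Big]\\
&\qquad+\tbinom{k-2}{r-1}G(e_{k-1,\alpha+\beta}e_0).
\end{align*}
For $k\ge3$ the last series is $\frac{2\pi i}{k-2}\frac d{d\tau}G(e_{k-2,\alpha+\beta})$, by Theorem~\ref{thm:further} below. This is the derivative term of \cite{YZ}. For $k=2$ the last series is evaluated by Example~\ref{eg:D}.
\end{eg}

The theorem can also be stated as a comparison of two regularizations, in the manner of \cite{IKZ}. We use Hoffman's theorem \cite{Ho,HI} that the map
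\[
\exp(w)=\sum_{(i_1,\dots,i_p)}\frac{(i_1,\dots,i_p)[w]}{i_1!\cdots i_p!}
\]
carries the shuffle product to the quasi-shuffle product. The sum runs over the compositions of the length of $w$, and $(i_1,\dots,i_p)[w]$ is obtained by merging consecutive blocks of these lengths with $\diamond$. We apply it in the alphabet of \eqref{eq:xy}.

\begin{cor}
Put $\rho=\cD\circ\exp\colon\fH\otimes\Q\to\fH\otimes\Q$ and $G^{\sha}=G\circ\rho$. The map $\rho$ preserves the weight and every group of colors, and it fixes all indices with $k_2,\dots,k_r\ge2$. For all indices $u,v$,
\[
G(u)G(v)=G(u*v),\qquad G^{\sha}(u)G^{\sha}(v)=G^{\sha}(u\sha v).
\]
\end{cor}

\begin{proof}
By \eqref{eq:main}, $G^{\sha}=G\circ\exp$, and this is a homomorphism for $\sha$. An index with $k_2,\dots,k_r\ge2$ has no two adjacent letters $y$, so $\exp$ fixes it. The rest follows from Lemma~\ref{lem:D}.
\end{proof}

For factors with all entries at least $2$ we recover relations of the restricted form $G(u*v)=G^{\sha}(u\sha v)$ found in \cite{BT,Ka}. We do not compare $G^{\sha}$ with the regularizations of those papers.

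\begin{thm}\label{thm:further}
Let $w$ be as in \eqref{eq:word}.
\begin{enumerate}
\item[(i)] Let $w_{p,l}$ arise from $w$ by increasing $k_p$ and $d_l$ by one. Then
\[
2\pi i\,\frac d{d\tau}G(w)=\sum_{1\le p\le l\le r}k_p(d_l+1)\,G(\cD w_{p,l}).
\]
Hence, for each subgroup $C$, the $\Z$-span of the series of indices with colors in $C$ is a ring stable under $2\pi i\,d/d\tau$.
\item[(ii)] Suppose the colors of $w$ lie in $C=(\frac1N\Z/\Z)^2$, and put $\varepsilon((c',a'),(c,a))=e^{2\pi iN(c'a-a'c)}$. Then
\begin{multline*}
G(w)=N^{\sum(k_l-d_l-2)}\sum_{\alpha'_1,\dots,\alpha'_r\in C}\ \prod_{l=1}^r\varepsilon(\alpha_l',\alpha_l-\alpha_{l+1})\\
\times G\big(e_{d_r+1,\alpha'_r}e_0^{k_r-1}\cdots e_{d_1+1,\alpha_1'}e_0^{k_1-1}\big).
\end{multline*}
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z^\circ(w)$ be the model whose polynomial is \eqref{eq:top} itself.

(i) We have $2\pi i\,d/d\tau=-h^2d/dh$ and $\sum\nu_lj_l=\sum_{p\le l}\nu_p\mu_l$. Therefore
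\[
2\pi i\,\frac{d}{d\tau}Z^\circ(w)=-h\wt(w)Z^\circ(w)+\sum_{p\le l}k_p(d_l+1)Z^\circ(w_{p,l}).
\]
The estimate of Corollary~\ref{cor:model} is locally uniform and so may be differentiated. Also $d\log h/d\tau=O(K^{-1})$. Now use $G=G\circ\cD$.

(ii) Let $K$ run through the multiples of $N$, so that $\bar\alpha=a$. In \eqref{eq:bracket} substitute $\nu_l'=N\mu_l$ and $j_l'=(\nu_1+\dots+\nu_l)/N$. Then $j'_r>\dots>j'_1>0$ and $\sum\nu_lj_l=\sum\nu'_lj'_l$, and \eqref{eq:top} produces the factor $N^{\sum(k_l-d_l-1)}$. Split the sum according to the classes $a'_l$ of the $j'_l$. On each part
\[
\prod_l e^{-2\pi ic_l\nu_l}=\prod_le^{-2\pi iNa_l'(c_l-c_{l+1})}.
\]
Detect the condition $\mu_l\in a_l-a_{l+1}$ by the sum
\[
\frac1N\sum_{c'_l\in\frac1N\Z/\Z}e^{-2\pi ic_l'(\nu_l'-N(a_l-a_{l+1}))}.
\]
This proves the formula for $Z^\circ$, and hence for $G$.
\end{proof}

At level $1$, part (ii) is the swap invariance of \cite{BB,BKM}. Stability under the derivative was proved in \cite{BKM} for the algebra of level $1$ series with all entries at least $2$.

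\section{A key relation on multiple divisor sums}\label{sec:key}

It remains to remove the letter $e_0$. We truncate the sums at a point $L$, let the weight of $e_0$ depend on the distance to $L$, and derive a difference equation in $L$. At level $1$ this device is due to Hirose, Maesaka, Seki and Watanabe \cite{HMSW,HMW}, building on \cite{MSW}. We obtain the difference equation for arbitrary colors by exchanging two factors of a product, as in the theory of isomonodromy transformations of difference equations \cite{Bor}.

\begin{thm}\label{thm:key}
Let $w$ be as in \eqref{eq:word}, and let $\mu_l+\epsilon_l'$ be the number of integers in $[j_{l+1},j_l)$. Then
\begin{equation}\label{eq:key}
h^{\wt w}\Big[\prod_{l=1}^r\binom{\nu_l-1}{k_l-1}\binom{\mu_l+\epsilon'_l+d_l-1}{d_l}\Big]
=Z(\cD w)+\sum_v\gamma_v\,h^{\wt w-\wt v}Z(v).
\end{equation}
Here $v$ runs over the indices of weight less than $\wt w$ whose nonzero colors occur in $w$. The constants $\gamma_v$ do not depend on $\tau$, and they take finitely many values as $K$ varies.
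\end{thm}

The numbers $\epsilon_l'\in[-1,1]$ depend only on the residues, so the left side is a model of $w$.

\begin{proof}
Let $\cS$ consist of $0$ and the colors of $w$, let $W=\wt w$, and fix $K$. We divide the proof into four steps.

(1) \emph{The exchange relation.} Put $\phi(n)=h/(1-e^{-hn})$ and $t_c=f_c(L)$. A direct computation gives
\[
\phi(L-j)f_c(j)=t_c\,\phi(L-j)+(h+t_c)f_c(j).
\]
By induction on $k$,
\begin{equation}\label{eq:phif}
\phi(L-j)f_c(j)^k=t_c^k\,\phi(L-j)+(h+t_c)\sum_{l=1}^kt_c^{k-l}f_c(j)^l .
\end{equation}
Let $\cR$ be the $\CC$-algebra of functions of $(h,L)$ generated by $h$ and the $t_c$. By \eqref{eq:ff} and a comparison of poles, it is a free $\CC[h]$-module with basis $1$ and the $t_c^k$, $k\ge1$.

For a residue $\theta$ put
\[
B_\theta(j)=1+\sum_{\bar\alpha=\theta}\sum_{k\ge1}f_c(j)^ke_{k,\alpha},
\]
where $c$ is always the first coordinate of $\alpha$. With $\Delta_{l,\alpha}=e_0e'_{l,\alpha}-e_{l,\alpha}e_0'$, consider the equations
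\begin{equation}\label{eq:sigmah}
\begin{aligned}
e_0'&=e_0+\sum_{\bar\alpha=\theta}\sum_{l\ge1}t_c^l\Delta_{l,\alpha},\\
e'_{k,\alpha}&=e_{k,\alpha}+(h+t_c)\sum_{l\ge k}t_c^{l-k}\Delta_{l,\alpha}\qquad(\bar\alpha=\theta).
\end{aligned}
\end{equation}
By recursion on the weight they have a unique solution in $\cU\otimes\cR$, and each letter changes only by terms of higher weight. Let $\sigma_\theta$ be the corresponding substitution, fixing the other letters. Equations \eqref{eq:phif} and \eqref{eq:sigmah} give
\[
\sigma_\theta B_\theta(j)-B_\theta(j)=\phi(L-j)\big(e_0\,\sigma_\theta B_\theta(j)-B_\theta(j)\,e_0'\big).
\]
This is equivalent to
\begin{equation}\label{eq:exchange}
\sigma_\theta\Big(B_\theta(j)\big(1-\phi(L-j)e_0\big)^{-1}\Big)=\big(1-\phi(L-j)e_0\big)^{-1}B_\theta(j).
\end{equation}

(2) \emph{The difference equation.} Let $\cJ\subset\R$ be the union of the residues of the colors in $\cS$; it contains $\Z$. For $L>0$ outside $\cJ$, let $Y(L)$ be the product of the following factors, ordered by decreasing position:
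\begin{itemize}
\item $B_{j+\Z}(j)$ at the position $j$, for each $j\in\cJ\cap(0,L)$;
\item $(1-\phi(n)e_0)^{-1}$ at the position $L-n$, for each $n\in\Z\cap(0,L)$.
\end{itemize}
The function $Y$ is locally constant, and it equals $1$ near $0$.

Now let $L>0$ lie in $\cJ$ and have class $\theta$. In $Y(L-)$, the letters moved by $\sigma_\theta$ occur only in the adjacent pairs $B_\theta(L-n)(1-\phi(n)e_0)^{-1}$ with $0<n<L$. In $Y(L+)$ each of these pairs is reversed. There is also a new factor $B_\theta(L)$ on the left and, if $\theta=0$, a new factor $(1-\phi(L)e_0)^{-1}$ on the right. Since $\phi(L)=h+t_0$, relation \eqref{eq:exchange} gives $Y(L+)=\cA_\theta Y(L-)$, where
\[
\cA_\theta X=B_\theta(L)\,\sigma_\theta(X)\,\big(1-\delta_{\theta,0}(h+t_0)e_0\big)^{-1}.
\]
The first equation of \eqref{eq:sigmah} says that $B_\theta(L)e_0'=e_0\,\sigma_\theta B_\theta(L)$. So $\cA_\theta$ preserves the right ideal $e_0\cU$. From now on we work in $\cU/e_0\cU$, where the coefficient of $w$ is still defined.

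(3) \emph{Two specializations.} Expand $\cA_\theta$ in the basis of $\cR$:
\[
\cA_\theta=\cA_\theta^\infty+\sum_{\bar\alpha=\theta}\sum_{k\ge1}t_c^k\cA_{k,\alpha}.
\]
The operators on the right are polynomials in $h$. Everything is homogeneous if $h$ and the $t_c$ have weight $-1$. In particular $\cA_{k,\alpha}$ raises the weight of words by at least $k$.

Fix $\alpha=(c,a)$ with residue $\theta$. By \eqref{eq:ff} there is a homomorphism $\cR\to\CC[t]$ with $h\mapsto0$, $t_c\mapsto t$ and $t_{c'}\mapsto0$ for $c'\ne c$. It turns \eqref{eq:sigmah} into \eqref{eq:sigma}, and $\cA_\theta$ into the operator \eqref{eq:partial}. Hence
\begin{equation}\label{eq:modh}
\cA^\infty_\theta\equiv1,\qquad\cA_{k,\alpha}\equiv\partial_{k,\alpha}\pmod h .
\end{equation}

There is also a homomorphism $\cR\to\CC[h]$ that fixes $h$ and kills all $t_c$. It takes $\cA_\theta$ to $\cA_\theta^\infty$, and the solution of \eqref{eq:sigmah} to
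\[
e_0'=e_0,\qquad e'_{k,\alpha}=(1-he_0)^{-1}e_{k,\alpha}(1-he_0).
\]
So the composite of the $\cA^\infty_{j+\Z}$ over $j\in\cJ\cap(0,1]$ conjugates every letter once and then multiplies on the right by $(1-he_0)^{-1}$. It is therefore $X\mapsto(1-he_0)^{-1}X$, which is the identity on $\cU/e_0\cU$.

(4) \emph{Solution.} Put $Q(L)=\prod_{j\in\cJ\cap(0,L)}\cA^\infty_{j+\Z}$. By step (3), this operator is $1$-periodic in $L$ and congruent to $1$ modulo $h$, and $Q(L+)=1$ for integers $L$. It is unipotent by homogeneity. The operator
\[
\tilde\cA_{k,\alpha}=Q(L+)^{-1}\cA_{k,\alpha}Q(L-)
\]
is thus independent of the choice of $L>0$ in $\bar\alpha$. The function $Q^{-1}Y$ is multiplied by $1+\sum_{k,\alpha}F_{e_{k,\alpha}}(L)\tilde\cA_{k,\alpha}$ as its argument crosses $L\in\cJ$. Iterating, and letting $L\to\infty$ through the integers, we find
\[
\lim\,\langle Y(L+),w\rangle=\sum_{v\text{ an index}}Z(v)\,\langle\tilde\cA_v1,w\rangle ,
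\]
where $\tilde\cA_v$ is formed like $\partial_v$. By homogeneity and \eqref{eq:modh}, the right side has the form of the right side of \eqref{eq:key}. The constants $\gamma_v$ depend on $K$ only through the order and the coincidences of the residues in $(0,1]$. There are finitely many possibilities for these.

On the left side, the factors containing $e_0$ lie just above the integers $j\ge0$ and equal $(1-\phi(L-j)e_0)^{-1}$. The function $\phi$ is bounded on the positive integers and tends to $h$, while $f_{c_1}(j_1)$ decays exponentially. By dominated convergence we may replace each of these factors by $(1-he_0)^{-1}$. Exactly $\mu_l+\epsilon'_l$ of them lie between $j_{l+1}$ and $j_l$. The limit is therefore the left side of \eqref{eq:key}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Take colors in $\frac1N\Z/\Z\times\{0\}$ and $N\mid K$. Then \eqref{eq:key}, divided by $h^{\wt w}$, is an identity of power series in $e^{-h}$. It shows that every sum \eqref{eq:bracket} is a linear combination of such sums in which $\Pi$ does not involve $\mu$. These are combinations of the generating series of the multiple divisor functions at level $N$ of \cite{YZ}. For $N=1$ this spanning statement is due to \cite{HMW}.
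\end{rem}

\section{A linear algebra obstruction in depth three}\label{sec:nogo}

In depth two one can change the series that do not converge absolutely so that the stuffle and shuffle expansions agree exactly \cite{GKZ,YZ}. We show that this is impossible in depth three, even if the common value is not required to be a product.

\begin{thm}\label{thm:nogo}
Let $C$ be any subgroup of $(\R/\Z)^2$. Consider the span of the indices of weight $7$ and depth at most $3$ with colors in $C$. There is no linear map $E$ from this span to functions on $\HH$ with both of the following properties:
\begin{enumerate}
\item[(a)] $E(w)$ is the sum \eqref{eq:lattice} whenever $k_1\ge3$ and all $k_i\ge2$;
\item[(b)] $E(u\sha v-u*v)=0$ whenever $u$ has depth $1$, $v$ has depth $1$ or $2$ and first entry at least $2$, and $\wt u+\wt v=7$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $E$ exists. We use only the color $0$ and write indices as strings of digits. Let $\mathcal V$ be the $\Q$-span of $G(7)$, $G(52)$, $G(43)$ and $G(34)$. The pairs $(u,v)=(3,4)$ and $(1,6)$ give
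\begin{align*}
E(7)&=20E(61)+10E(52)+3E(43)\\
&=E(61)+E(52)+E(43)+E(34)+E(25).
\end{align*}
So $E$ maps every index of depth at most $2$ with $k_1\ge2$ into $\mathcal V$. Modulo these indices, the elements $u\sha v-u*v$ have the following coefficients.
\[
\begin{array}{c|ccccccccc}
u,\,v&511&421&412&331&322&313&241&232&223\\ \hline
1,\,51&1&1&0&1&0&0&1&0&0\\
1,\,42&0&1&1&0&1&0&0&1&0\\
1,\,33&0&0&0&1&1&1&0&0&1\\
2,\,41&12&4&0&2&0&0&0&0&0\\
2,\,32&0&6&6&4&2&0&0&0&0\\
3,\,31&18&9&3&1&1&0&0&0&0\\
3,\,22&0&6&6&8&4&0&6&2&0\\
2,\,23&0&0&0&4&2&4&6&2&0\\
4,\,21&12&6&3&4&2&2&1&1&1
\end{array}
\]
Let $(z_1,\dots,z_9)$ lie in the kernel of this matrix. Rows 4, 5 and 6 give $z_2=-3z_1$, $z_4=0$ and $z_5=9z_1-3z_3$. Rows 1, 2 and 7 then give $z_7=2z_1$, $z_3=9z_1$ and $z_8=12z_1$. By rows 8 and 3 the vector is $z_1(1,-3,9,0,-18,0,2,12,18)$. The last row now gives $17z_1=0$. So the matrix is invertible, and $G(322)=E(322)\in\mathcal V$.

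We show that this is false. For entries $k_i\ge2$ put
\begin{align*}
\Psi_{k_1\dots k_r}(z)&=\sum_{n_1>\dots>n_r}\prod_l(z+n_l)^{-k_l},\\
g_{k_1\dots k_r}&=\sum_{m_1>\dots>m_r>0}\prod_l\Psi_{k_l}(m_l\tau),
\end{align*}
with all sums over integers. The function $\Psi_{k_1\dots k_r}$ is $1$-periodic, is real on $\R\setminus\Z$, and tends to $0$ as $|\im z|\to\infty$. Its poles lie at the integers and have order at most $\max k_l$. Hence it is a real combination of the $\Psi_k$ with $2\le k\le\max k_l$. Comparing polar parts gives
\[
\Psi_{22}=2\zeta(2)\Psi_2,\qquad\Psi_{32}=\zeta(2)\Psi_3+3\zeta(3)\Psi_2 .
\]
By the Lipschitz formula, the Fourier coefficients of $g_{k_1\dots k_r}$ are real in even weight and purely imaginary in odd weight.

Now expand the series by rows as in Proposition~\ref{prop:lattice}(ii), drop the constant term, and take the real parts of the Fourier coefficients. An element of $\mathcal V$ yields a real combination of $g_2$ and $g_4$. The series $G(322)$ yields $3\zeta(3)g_{22}$ plus a real multiple of $g_2$, the first term coming from $\sum_{m_1>m_2>0}\Psi_{32}(m_1\tau)\Psi_2(m_2\tau)$. Up to nonzero factors,
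\[
g_2=q+3q^2+\cdots,\qquad g_4=q+9q^2+\cdots,\qquad g_{22}=q^3+\cdots .
\]
These three series are linearly independent. Hence $G(322)\notin\mathcal V$, a contradiction.
\end{proof}

\end{document}
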